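\documentclass{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{cInd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\mfm}{\mathfrak{m}}
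\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\uk}{{\underline{k}}}
\newcommand{\bigten}{\mathop{\widehat{\bigotimes}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Plectic points at split primes and exceptional zeros\\ of Hida--Rankin $p$-adic $L$-functions}
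\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a modular elliptic curve over a totally real field $F$ and let $K/F$ be a quadratic extension. Hern\'andez Barrios and Molina Blanco showed that the associated Hida--Rankin $p$-adic $L$-function gains a zero at weight two from each exceptional prime that does not split in $K$, and they expressed the resulting derivative through a plectic point.

We prove that each exceptional prime that splits in $K$ forces a \emph{double} zero. The order of vanishing is therefore at least the number $r$ of exceptional primes of $K$, and we compute the $r$-th derivative in terms of a new plectic point, in which a split prime accounts for two tensor factors.

This follows from a leading term formula in the weight and anticyclotomic variables together, valid over any number field, in any even weight and for small finite slope. For genus characters of imaginary quadratic fields, we deduce that the new point is a multiple of the determinant of two global points.
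\end{abstract}

\section{Introduction}

Let $E$ be a modular elliptic curve over a totally real field $F$, let $K/F$ be a quadratic extension and let $\xi$ be an anticyclotomic character of $K$ of finite order. When $E$ has multiplicative reduction above $p$, the $p$-adic $L$-functions attached to these data can vanish for local reasons, and their derivatives then carry information about points. For $F=\Q$ and $p$ inert in $K$, Bertolini and Darmon found Heegner points in the anticyclotomic derivative \cite{BD98}. They later found both Heegner points and the points of Darmon \cite{Dar} in the derivative with respect to the weight \cite{BD07,BD09}.

Call a prime $\mfp\mid p$ of $F$ \emph{exceptional} if $E$ has split multiplicative reduction at $\mfp$ and $\xi$ is trivial on $K_\mfp^\times$. Non-split multiplicative reduction is brought to this case by a quadratic twist (remark \ref{twist}). Write the set of exceptional primes as $S=S_0\sqcup S_1$, where $S_1$ consists of those that split in $K$. Fornea and Gehrmann \cite{FG1} constructed a \emph{plectic point}
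\[
P_\xi^{S_0}\in\bigotimes_{\mfp\in S_0}\hat E(K_\mfp),
\]
where $\hat E(\cdot)$ is the $p$-adic completion with scalars extended to a $p$-adic field (see \cite{HM1} for primes ramified in $K$). In rank $\#S_0$ they expect it to be the determinant of the localizations of a basis of global points. One of its components for the action of $\prod_\mfp\Gal(K_\mfp/F_\mfp)$ is an anticyclotomic derivative \cite{FG1,HM1}.

Hern\'andez Barrios and Molina Blanco \cite{HM2} reached the invariant component $\Tr(P_\xi^{S_0})$. They constructed a Hida--Rankin $p$-adic $L$-function $L_p(\phi,\xi,\mathbf k)$ on the weight space, where $\phi$ is the modular symbol of $E$. If $I$ denotes the ideal of functions vanishing at weight two, their main theorem says that $L_p(\phi,\xi,\mathbf k)$ lies in $I^{\#S_0}$. It also gives its class modulo $I^{\#S_0+1}$ as a logarithm of $\Tr(P_\xi^{S_0})$ times Euler factors at the other primes above $p$.

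If $S_1\neq\emptyset$, one of those Euler factors is zero (see \cite[remark 5.8]{HM2}), and the theorem does not identify the leading term. In the anticyclotomic variables the role of a prime of $S_1$ is known: it adds one zero and multiplies the derivative by an $\mcL$-invariant \cite{BD99,BG,HM1}. In the weight variables it behaves differently. It adds two zeros, one for each prime of $K$ above it, and it enlarges the plectic point. In \S\ref{points} we construct, from the modular symbol alone, an element
\[
P_\xi^{S}\in\bigotimes_{\mfp\in S_0}\hat E(K_\mfp)\otimes\bigotimes_{\mfp\in S_1}\Sym^2\hat E(F_\mfp).
\]
For $\mfp=\mfP\bar\mfP$, one should view $\Sym^2\hat E(F_\mfp)$ as the part of $\hat E(K_\mfP)\otimes\hat E(K_{\bar\mfP})$ fixed by $\Gal(K/F)$. It is the whole tensor product when $F_\mfp=\Q_p$. The number of tensor factors can thus reach $2[F:\Q]$. Our first result is the following (see corollary \ref{HR}).

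\begin{theorem}\label{introA}
Assume that $E$ has good ordinary or multiplicative reduction at the primes above $p$. Let $r=\#S_0+2\#S_1$ be the number of primes of $K$ above $S$. Then $L_p(\phi,\xi,\mathbf k)\in I^r$ and
\[
L_p(\phi,\xi,\mathbf k)\equiv\ell\circ\Tr(P_\xi^S)\pmod{I^{r+1}}.
\]
Here $\Tr$ is the trace at the primes of $S_0$, and $\ell$ is an injective map given by a product of $r$ logarithms. In particular, the order of vanishing equals $r$ if and only if $\Tr(P_\xi^S)\neq0$.
\end{theorem}

For $S_1=\emptyset$ this is the theorem of \cite{HM2}, with the constant and the Euler factors absorbed in the normalization of the point (remark \ref{compare}).

Theorem \ref{introA} is a special case of a formula that does not need $F$ to be totally real, or the form to be ordinary of weight two. It also lets $\xi$ move together with the weight. Let $\Phi$ be a family of modular symbols and $\Xi$ a deformation of $\xi$, both over a complete local ring $(R,\mfm)$. They have a $p$-adic $L$-function $\mcL(\Phi,\Xi)\in R$. Let $J_\mfp$ be the ideal defining the locus where the weight at $\mfp$ and the $U_\mfp$-eigenvalue are constant, and let $J'_\mfp$ be the ideal defining the locus where $\Xi_\mfp$ is constant. Let $q_\mfp$ be the automorphic period of \S\ref{periods}, normalized to have valuation one. The main result of the paper is the following (see theorem \ref{main}).

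\begin{theorem}\label{introB}
Let $F$ be any number field, and let $\phi$ be a modular symbol of any even weight and of small slope, as in hypothesis \ref{hyp}. Then
\[
\mcL(\Phi,\Xi)\in\mfa:=\prod_{\mfp\in S_0}(J'_\mfp+J_\mfp)\prod_{\mfp\in S_1}(J'_\mfp+J_\mfp^2),
\]
and, for explicit products of logarithms $\ell_{S'}$,
\[
\mcL(\Phi,\Xi)\equiv\sum_{S_0\subseteq S'\subseteq S}\ell_{S'}(P_\xi^{S'})\prod_{\mfp\in S\setminus S'}\log\Xi_\mfp(q_\mfp)\pmod{\mfm\mfa}.
\]
\end{theorem}

For a constant family only the term $S'=S_0$ survives, and we find again the anticyclotomic formulas of \cite{FG1,HM1}. For constant $\Xi$ only the term $S'=S$ survives. Using both kinds of variables gives more than these two cases. If $K/F$ is CM and $S_1=\emptyset$, the leading term determines the whole plectic point, whereas the earlier formulas see two of its $2^{\#S}$ components (corollary \ref{CM}).

Already for $F=\Q$ the construction gives a point with two tensor factors. For genus characters we show that it is a regulator of rank two (see \S\ref{genus} for the normalizations).

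\begin{theorem}\label{introC}
Let $E/\Q$ have conductor $pN^+N^-$ and split multiplicative reduction at $p\geq5$. Let $K$ be an imaginary quadratic field in which the primes dividing $pN^+$ split, and assume that $N^-$ is a squarefree product of an odd number of inert primes. Let $\xi$ be the genus character attached to Dirichlet characters $\omega_1,\omega_2$ with $\omega_1(p)=\omega_2(p)=1$.

Then $P_\xi^{\{p\}}\neq0$ if and only if $L(E,\omega_1,s)$ and $L(E,\omega_2,s)$ both have a simple zero at $s=1$. In that case the $\xi$-part of the Mordell--Weil group has a $\Q$-basis $P_1,P_2$, and
\[
P_\xi^{\{p\}}=c\cdot\left(\iota_\mfP(P_1)\otimes\iota_{\bar\mfP}(P_2)-\iota_\mfP(P_2)\otimes\iota_{\bar\mfP}(P_1)\right),\qquad c^2\in\Q^\times.
\]
\end{theorem}

Hence the contribution of a split prime to $r$ cannot be increased. For these particular characters the double zero already follows from \cite{BD07}, on which the proof of theorem \ref{introC} relies. A different rank two construction over $\Q$, for $p$ inert in $K$, is studied in \cite{DF,For}.

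The proof in \cite{HM2} uses the partial families of \cite{BDJ}, which remain Steinberg at a chosen prime. We use instead that the homology of $p$-arithmetic groups in the lowest cuspidal degree is a right exact functor of the coefficients. This functor kills every constituent that is finite-dimensional at some Steinberg prime. The theorem is thereby reduced to one cocycle computation at each prime.

Several of our tools come from earlier work. The cocycles at split primes and their first order behaviour go back to Spie\ss\ \cite{Sp1} and to \cite{BG}. The link between deformations of principal series and Breuil's extensions of the Steinberg representation is used in \cite{GR,GP,HM2}. The resolutions of \S\ref{resolutions} are those of Kohlhaase and Schraen \cite{KS}, and homology with such coefficients is studied by Tarrach \cite{Tar}. For $F=\Q$ and one inert prime, the higher weight theory is that of Darmon cycles \cite{RS,Sev}.

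\subsection{On what remains open}

Outside theorem \ref{introC}, we prove neither the algebraicity nor the non-vanishing of $P_\xi^S$. At a split prime with $F_\mfp\neq\Q_p$ we construct only the symmetric part of a tensor, which is all that enters our formulas. Finally, suppose that $F$ has a complex place. We construct families in that case too (theorem \ref{existence}), which deals with the first difficulty raised in \cite[\S1.1]{HM2}. We do not compare $q_\mfp$ with the Tate period of $E$ there, so the points then live on the Tate curves defined by the automorphic periods.

\section{Setup and notation}

Let $F$ be a number field with $r_\C$ complex places and ring of ad\`eles $\A$. Let $K/F$ be a quadratic field extension with norm $\Nm$. Let $u$ be the number of archimedean places of $F$ that split in $K$, the complex ones included. Fix a quaternion algebra $B/F$ containing $K$, such that a real place splits $B$ exactly when it splits in $K$. Put $G=B^\times/F^\times$ and $T=K^\times/F^\times$. We write $G(F)_+$ and $T(F)_+$ for the elements lying in the identity component at infinity.

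We fix a finite order character $\xi$ of $T(\A)/T(F)$ and view it as a character of $T(\A^\infty)/T(F)_+$. Its archimedean part defines a character $\lambda$ of $T(F)/T(F)_+=G(F)/G(F)_+$.

Fix embeddings of $\bar\Q$ in $\C$ and in $\bar\Q_p$. Let $\pi$ be an infinite-dimensional cuspidal automorphic representation of $G$ of even weight $\uk+2$. This means that $\pi$ is cohomological for
\[
\mcP=\bigotimes_{\sigma:F\hookrightarrow\bar\Q}\Sym^{k_\sigma}\otimes{\det}^{-k_\sigma/2},\qquad k_\sigma\in2\Z_{\geq0}.
\]
Let $L/\Q_p$ be a finite extension that contains the conjugates of $K$ and the values of $\xi$, and over which $\pi^\infty$ is defined. Representations and unadorned tensor products are taken over $L$.

Let $\Sigma$ be a non-empty ordered set of primes above $p$ at which $B$ splits. These are the primes at which we deform, and nothing is assumed at the other primes above $p$. Put $G_\mfp=G(F_\mfp)$ and $G_\Sigma=\prod_{\mfp\in\Sigma}G_\mfp$, and likewise for $T$ and $\pi$. Grouping the embeddings $\sigma$ by the prime they induce, we write $\mcP=\mcP^\Sigma\otimes\mcP_\Sigma$ with $\mcP_\Sigma=\bigotimes_{\mfp\in\Sigma}\mcP_\mfp$.

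Let $\mfp\in\Sigma$, with ring of integers $\mfo_\mfp$ and uniformizer $\varpi_\mfp$. The algebra $B_\mfp\simeq\mathrm M_2(F_\mfp)$ acts on the right on row vectors $w=(x,y)$. The row vectors form a free $K_\mfp$-module of rank one, which we identify with $K_\mfp$. If $\mfp$ splits in $K$, we take $K_\mfp=F_\mfp\times F_\mfp$ to be the diagonal matrices, with the obvious identification, and we identify $F_\mfp^\times$ with $T_\mfp$ through $t\mapsto(t,1)$. In all cases put
\[
W_\mfp=F_\mfp^2\setminus\{0\},\qquad D=\{(x,y)\in W_\mfp:|x|\leq|y|\}.
\]
Define functions $m$ and $\sg$ on $W_\mfp$ by $m=y$, $\sg=1$ on $D$, and $m=x$, $\sg=-1$ outside $D$. Then
\begin{equation}\label{msg}
m(aw)=a\,m(w)\quad(a\in F_\mfp^\times),\qquad (x/y)^{\sg}=xy/m^2\quad(xy\neq0).
\end{equation}

Let $A_\mfp$ and $A_{K,\mfp}$ be the $p$-adic completions of $F_\mfp^\times$ and $K_\mfp^\times$, tensored over $\Z_p$ with $L$. We write them additively, and $[a]$ is the class of $a$. The kernel $A^0_\mfp$ of $\ord:A_\mfp\to L$ has dimension $[F_\mfp:\Q_p]$.

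A \emph{coefficient ring} is a finite-dimensional commutative local $L$-algebra $(R,\mfm)$ with residue field $L$. For a continuous character $\chi:F_\mfp^\times\to R^\times$, let
\[
\Ind(\chi)=\{f:W_\mfp\to R\text{ locally $\Q_p$-analytic},\ f(aw)=\chi(a)^2f(w)\},\qquad (gf)(w)=\chi(\det g)^{-1}f(wg).
\]
This is a representation of $G_\mfp$. Our $\chi$ is the inverse of the character $\hat\chi$ of \cite{HM2}. If $\chi$ is smooth, $\Ind(\chi)^\sm$ denotes the locally constant functions. Put $a^{\uk/2}=\prod_{\sigma:F_\mfp\hookrightarrow L}\sigma(a)^{k_\sigma/2}$. We realize $\mcP_\mfp$ inside $\Ind(a^{\uk/2})$ as the polynomials that are homogeneous of degree $k_\sigma$ in each pair $(\sigma(x),\sigma(y))$. The polynomial $v_\mfp(w)=\Nm(w)^{\uk/2}$ is fixed by $T_\mfp$. We also fix a non-zero $T(F)$-invariant vector $v^\Sigma\in\mcP^\Sigma$.

\begin{hypothesis}\label{hyp}
For every $\mfp\in\Sigma$ we are given an unramified character $\nu_\mfp:F_\mfp^\times\to L^\times$ such that one of the following holds:
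\begin{itemize}
\item[(a)] $\pi_\mfp$ is the Steinberg representation and $\nu_\mfp=1$;
\item[(b)] $\pi_\mfp\simeq\Ind(\nu_\mfp)^\sm$ and $\nu_\mfp(\varpi_\mfp)^2\neq\#(\mfo_\mfp/\mfp)$.
\end{itemize}
Moreover, $\chi^0_\mfp(a)=\nu_\mfp(a)a^{\uk/2}$ has small slope: $|\chi^0_\mfp(\varpi_\mfp)|>|\sigma(\varpi_\mfp)|^{k_\sigma+1}$ for all $\sigma:F_\mfp\hookrightarrow L$.
\end{hypothesis}

The slope condition holds at ordinary primes. It also holds in every weight at Steinberg primes with $F_\mfp=\Q_p$.

Let $\Sigma_\St$ be the set of primes of type (a). A prime $\mfp\in\Sigma_\St$ is \emph{exceptional} if $\xi$ is trivial on $T_\mfp$. We write $S$ for the set of exceptional primes, $S_1\subseteq S$ for those that split in $K$, and $S_0=S\setminus S_1$.

\begin{remark}\label{twist}
Quadratic twists of the Steinberg representation are covered as well. Choose a quadratic Hecke character $\omega$ of $F$ with suitable components at $\Sigma$, and replace $(\pi,\xi)$ by $(\pi\otimes\omega\circ\mathrm{Nrd},\ \xi\cdot\omega\circ\Nm)$. Multiplication by $\omega\circ\mathrm{Nrd}$ matches the modular symbols and families of the two pairs, and does not change their $p$-adic $L$-functions.
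\end{remark}

Put $V_\mfp=\Ind(\chi_\mfp^0)/\mcP_\mfp$ if $\mfp\in\Sigma_\St$, and $V_\mfp=\Ind(\chi^0_\mfp)$ otherwise. For $Q\subseteq\Sigma_\St$ let
\[
V_Q=\bigotimes_{\mfp\in Q}\mcP_\mfp\otimes\bigten_{\mfp\in\Sigma\setminus Q}V_\mfp,\qquad\pi_Q=\bigotimes_{\mfp\in\Sigma\setminus Q}\pi_\mfp,\qquad V=V_\emptyset.
\]
These are representations of $G_\Sigma$, and $\pi_Q\otimes\mcP_\Sigma\subseteq V_Q$. Tensor products of local representations are completed in the usual way, so that they give locally analytic functions of several variables. The short exact sequences to which we apply them are topologically split, and therefore stay exact.

\section{Fundamental classes of tori}

The group of relative units of $K/F$ has rank $u$. Adding its fundamental classes over the ideal classes gives the class
\[
\eta\in H_u\left(T(F)_+,C_c^0(T(\A^\infty),\Q)\right)
\]
of \cite[\S3.1]{HM1}, where $C_c^0$ denotes locally constant functions with compact support.

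For $\mfp\in\Sigma$ we define a cocycle $z_\mfp^0$ of $T_\mfp$ with values in $C_c^0(T_\mfp,\Q)$. If $\mfp$ does not split in $K$, it is the $0$-cocycle given by the constant function $1$. If $\mfp$ splits, it is the $1$-cocycle
\[
z_\mfp^0(t)=1_{\varpi_\mfp\mfo_\mfp}-1_{t\varpi_\mfp\mfo_\mfp}.
\]
Let $s$ be the number of primes of $\Sigma$ that split in $K$. Cup products over $\Sigma$ are always taken in the fixed order.

\begin{lemma}[{\cite[lemma 1.4]{BG}, \cite[lemma 3.4]{HM1}}]\label{fund}
A non-zero rational multiple
\[
\eta^\Sigma\in H_{u+s}\left(T(F)_+,C_c^0(T(\A^{\Sigma\cup\infty}),\Q)\right)
\]
of the fundamental class of the relative $\Sigma$-units satisfies $\left(\bigcup_{\mfp\in\Sigma}z^0_\mfp\right)\cap\eta^\Sigma=\eta$.
\end{lemma}

\section{Homology groups attached to automorphic forms}

Let $\rho=\pi^{\Sigma\cup\infty}$ and fix a compact open subgroup $U\subset G(\A^{\Sigma\cup\infty})$ with $\rho^U\neq0$. Then $\rho^U$ is an absolutely irreducible module over the Hecke algebra of $U$. Put $\mcX=L[G(\A^{\Sigma\cup\infty})/U]\otimes\mcP^\Sigma$. For any $L[G_\Sigma]$-module $M$ we define
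\[
\HH_i(M)=H_{u+i}(G(F)_+,\mcX\otimes M)^\lambda_\pi,\qquad\HH(M)=\HH_0(M).
\]
The superscript denotes the $\lambda$-eigenspace. The subscript denotes localization at the maximal ideal attached to $\pi$ in the Hecke algebra over $L$ at the good primes. This is homology of abstract groups, so every short exact sequence of modules gives a long exact sequence, compatible with the Hecke algebra of $U$.

We use the following form of the Eichler--Shimura--Harder isomorphism and of strong multiplicity one (see \cite{Har,Fra}). Let $P$ be a finite sum of compact inductions of finite-dimensional smooth representations of compact open subgroups of $G_\Sigma$. Then
\begin{equation}\label{ES}
\HH_i(P\otimes\mcP_\Sigma)^*\simeq\Hom_{G_\Sigma}(P,\pi_\Sigma)\otimes(\rho^U)^{\oplus\binom{r_\C}{i}},
\end{equation}
functorially in $P$ and compatibly with the Hecke action. In particular these groups vanish for $i<0$.

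\subsection{Resolutions}\label{resolutions}

Fix $\mfp\in\Sigma$, and let $\mathrm C_0$, $\mathrm C_1$ be the spaces of finite $0$- and $1$-chains of the Bruhat--Tits tree. The homology and the compactly supported cohomology of the tree give exact sequences
\begin{equation}\label{tree}
0\to\mathrm C_1\to\mathrm C_0\to L\to0,\qquad0\to\mathrm C_0\to\mathrm C_1\to\St\to0.
\end{equation}

Call the translates of $D$ \emph{balls}. They correspond to the oriented edges of the tree. The stabilizer of $D$ is an Iwahori subgroup $\mcI$, and each ball is the disjoint union of its maximal proper sub-balls.

Let $\mcB\subset\Ind(\chi_\mfp^0)$ be the space of functions supported on $D$ and given there by $\chi_\mfp^0(y)^2h(x/y)$, where $h(z)$ lies in the Tate algebra in the variables $\sigma(z)$. The group $\mcI$ preserves $\mcB$ and its Gauss norm. Let $\mcB^\alg$ be the subspace where $h$ has degree at most $k_\sigma$ in each $\sigma(z)$. We regard $\mcC_\mfp=\cInd_\mcI^{G_\mfp}\mcB$ as the direct sum, over all balls, of the translates of $\mcB$. We define $\mcC_\mfp^\alg$ in the same way. Let $\sU_\mfp$ be the endomorphism of $\mcC_\mfp$ that sends a function on a ball to the collection of its restrictions to the maximal proper sub-balls.

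\begin{lemma}[cf.\ \cite{KS}]\label{balls}
Summation gives an exact sequence
\[
0\longrightarrow\mcC_\mfp\xrightarrow{1-\sU_\mfp}\mcC_\mfp\longrightarrow\Ind(\chi_\mfp^0)\longrightarrow0,
\]
which is an increasing union of split exact sequences of Banach spaces. The same holds for $\mcC_\mfp^\alg$, with cokernel $\Ind(\nu_\mfp)^\sm\otimes\mcP_\mfp$. The operator $\sU_\mfp$ has norm $<1$ on $\mcC_\mfp/\mcC_\mfp^\alg$.
\end{lemma}
\begin{proof}
Let $\mcC_n$ be the sum over the oriented edges in the subtree of radius $n\geq1$ about a fixed vertex. Write $\mcC_n=\mcC'_n\oplus\mcC''_n$, where $\mcC''_n$ corresponds to the edges that end at distance $n$. Then $\sU_\mfp\mcC'_n\subseteq\mcC_n$. The composite of $\sU_\mfp$ with the projection to $\mcC'_n$ is nilpotent, since paths without backtracking in a finite tree have bounded length. Hence $1-\sU_\mfp$ is injective on $\mcC'_n$, and $\mcC_n=(1-\sU_\mfp)\mcC'_n\oplus\mcC''_n$.

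The balls occurring in $\mcC''_n$ partition $W_\mfp$. So summation embeds $\mcC''_n$ in $\Ind(\chi^0_\mfp)$, and these subspaces exhaust $\Ind(\chi^0_\mfp)$. The same argument applies to $\mcC_\mfp^\alg$.

Restricting to the sub-ball $c+\varpi_\mfp\mfo_\mfp$ and translating back to $D$ sends $h(z)$ to $\chi_\mfp^0(\varpi_\mfp)^{-1}h(c+\varpi_\mfp z)$. If $h$ is integral, the coefficient of $\prod_\sigma\sigma(z)^{j_\sigma}$ in $h(c+\varpi_\mfp z)$ is divisible by $\prod_\sigma\sigma(\varpi_\mfp)^{j_\sigma}$. Modulo $\mcB^\alg$ only monomials with some $j_\sigma>k_\sigma$ remain. The last claim now follows from the slope condition.
\end{proof}

The same proof resolves $\Ind(\nu_\mfp)^\sm$ by two copies of $\cInd_\mcI^{G_\mfp}L$, with differential $1-\nu_\mfp(\varpi_\mfp)^{-1}U_\mfp$. Here $U_\mfp$ is the usual Hecke operator.

\subsection{Modular symbols}

\begin{proposition}\label{control}
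Let $Q\subseteq\Sigma_\St$.
\begin{itemize}
\item[(a)] The inclusion $\pi_Q\otimes\mcP_\Sigma\subseteq V_Q$ induces isomorphisms on all $\HH_i$.
\item[(b)] The spaces $\HH_i(V_Q)$ are finite-dimensional and vanish for $i<\#Q$. Moreover $\HH_{\#Q}(V_Q)^*\simeq\rho^U$, and $\HH_1(V)^*$ is an iterated extension of at most $r_\C+\#(\Sigma\setminus\Sigma_\St)$ copies of $\rho^U$.
\item[(c)] If $M$ is a smooth representation of finite length whose constituents are among the $\pi_Q$, then $\HH(M\otimes\mcP_\Sigma)^*=\Hom_{G_\Sigma}(M,\pi_\Sigma)\otimes\rho^U$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Apply the five lemma to $0\to\mcP_\mfp\to\Ind(\chi_\mfp^0)\to V_\mfp\to0$, one prime at a time. It is then enough to prove the statement, for all $Q$, with $V_\mfp$ and $\pi_\mfp$ replaced by $\Ind(\chi^0_\mfp)$ and $\Ind(\nu_\mfp)^\sm$.

Resolve these factors by lemma \ref{balls}. For $\mfp\in Q$, resolve $\mcP_\mfp$ by the first sequence of \eqref{tree} tensored with $\mcP_\mfp$. Take the tensor product of the resolutions, completed at each finite level, and replace the $\mcC_\mfp$ by $\mcC_\mfp^\alg$ one at a time. We are reduced to showing that $1-\sU_\mfp$ is bijective on the $G(F)_+$-homology of
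\[
\mcX\otimes\cInd_\mcK^{G_\Sigma}\mcN\simeq\cInd_{U\mcK}^{G(\A^\infty)}(\mcP^\Sigma\otimes\mcN).
\]
Here $\mcK$ is compact open, and $\mcN$ is the completed tensor product of $\mcB/\mcB^\alg$ at $\mfp$ with Banach representations at the other primes. The group $U$ acts on $\mcP^\Sigma$ through its components above $p$.

Let $\mcN^\circ$ be the unit ball of $\mcP^\Sigma\otimes\mcN$ for an invariant tensor product norm. By lemma \ref{balls}, on $\cInd\mcN^\circ$ we have $\sU_\mfp=\varpi_L\sU'$ for an endomorphism $\sU'$ and a uniformizer $\varpi_L$ of $L$. The set $G(F)_+\backslash G(\A^\infty)/U\mcK$ is finite. Its stabilizers are arithmetic groups, which are of type $FP_\infty$ \cite{Ser}. By Shapiro's lemma, the chain complex of $\cInd\mcN^\circ$ is $\mfo_L$-linearly homotopy equivalent to a complex whose terms are finite powers of $\mcN^\circ$. Transport $\sU'$ to this $p$-adically complete complex. There $1-\varpi_L\sU'$ is inverted by a geometric series.

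(b), (c) Compact inductions from compact open subgroups are projective smooth representations. The resolutions of \S\ref{resolutions} and the horseshoe lemma therefore give every $M$ as in (c) a finite resolution by modules $P$ as in \eqref{ES}. We obtain a first quadrant spectral sequence
\[
E_2^{a,b}=\Ext^a_{G_\Sigma}(M,\pi_\Sigma)\otimes(\rho^U)^{\oplus\binom{r_\C}{b}}\ \Longrightarrow\ \HH_{a+b}(M\otimes\mcP_\Sigma)^*,
\]
which proves (c).

For $\mfp\in\Sigma_\St$, the space $\Hom_{G_\mfp}(\mathrm C_0,\pi_\mfp)$ is zero and $\Hom_{G_\mfp}(\mathrm C_1,\pi_\mfp)$ is a line. For $\mfp\notin\Sigma_\St$, the operator $U_\mfp$ has two distinct eigenvalues on the plane $\pi_\mfp^\mcI$, one of them being $\nu_\mfp(\varpi_\mfp)$. By the K\"unneth formula, $\Ext^\bullet_{G_\Sigma}(\pi_Q,\pi_\Sigma)$ has Poincar\'e polynomial $X^{\#Q}(1+X)^{\#(\Sigma\setminus\Sigma_\St)}$. Together with (a), this gives (b).
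\end{proof}

A \emph{modular symbol} for $\pi$ is a non-zero element $\phi\in\HH(V)^*\simeq\rho^U$. We fix one from now on. By proposition \ref{control}(a) and the duality between homology and cohomology, it is the same as a class $\phi_\lambda^\Sigma$ of \cite[\S4.1]{HM2}.

Call an $L[G_\Sigma]$-module \emph{standard} if it has a finite filtration whose graded pieces are of the form $V_Q$. Call it \emph{negligible} if this can be done with every $Q$ non-empty. Proposition \ref{control}(b) gives at once:

\begin{corollary}\label{exact}
The functor $\HH$ is right exact on short exact sequences of standard modules, and it vanishes on negligible modules.
\end{corollary}

\subsection{Toric cycles}\label{cycles}

Let $R$ be a coefficient ring. A \emph{deformation} of $\xi$ is a continuous character $\Xi:T(\A^\infty)/T(F)_+\to R^\times$ that lifts $\xi$ and is locally constant on $T(\A^{\Sigma\cup\infty})$. For an $R[G_\Sigma]$-module $M$, let $M(\Xi)$ be $M$ with the action $t*f=\Xi(t)\,tf$ of $T_\Sigma$. Fix a $\Q$-valued Haar measure on $T(\A^{\Sigma\cup\infty})$. Since $\Xi$ is trivial on $T(F)_+$, the map
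\[
C_c^0(T(\A^{\Sigma\cup\infty}),\Q)\otimes_\Q M(\Xi)\longrightarrow\mcX\otimes M,\qquad h\otimes f\longmapsto\int h(t)\,\bigl(tU\otimes v^\Sigma\otimes\Xi(t)f\bigr)\,d^\times t,
\]
is $T(F)_+$-equivariant. The integral is a finite sum. Restrict a class to $T(F)_+$, take its cap product with $\eta^\Sigma$, apply this map and push forward to $G(F)_+$. This defines
\[
\cl:H^s(T_\Sigma,M(\Xi))\longrightarrow\HH(M).
\]
The map $\cl$ is functorial in the $R[G_\Sigma]$-module $M$. If $\mfm M=0$, it depends on $\xi$ but not on $\Xi$.

\section{Families}

Let $R$ be a coefficient ring. Let $\chi=(\chi_\mfp)_{\mfp\in\Sigma}$ be continuous characters $\chi_\mfp:F_\mfp^\times\to R^\times$ lifting the $\chi^0_\mfp$. Put
\[
\theta_\mfp=\chi_\mfp/\chi^0_\mfp,\qquad J_\mfp=\left(\theta_\mfp(a)-1:a\in F_\mfp^\times\right)\subseteq\mfm.
\]
Then $\log\theta_\mfp$ extends to a linear map $A_\mfp\to J_\mfp$. Let $\Ind(\chi)$ be the space of locally analytic functions $\prod_{\mfp\in\Sigma}W_\mfp\to R$ that are homogeneous of degree $\chi_\mfp^2$ in the variable at $\mfp$. Put $e_\mfp=\theta_\mfp(m)^2$ and $e=\prod_\mfp e_\mfp$. Multiplication by $e$ is an isomorphism of $R$-modules $R\otimes\Ind(\chi^0)\to\Ind(\chi)$. It is $G_\Sigma$-equivariant on the graded pieces of the $\mfm$-adic filtrations.

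For $\mfp\in\Sigma_\St$ choose a closed vector space complement $C_\mfp$ of $\mcP_\mfp$ in $\Ind(\chi^0_\mfp)$. For the other primes put $C_\mfp=\Ind(\chi^0_\mfp)$. Then
\[
\Ind(\chi^0)=\bigoplus_{Q\subseteq\Sigma_\St}C_Q,\qquad C_Q=\bigotimes_{\mfp\in Q}\mcP_\mfp\otimes\bigten_{\mfp\notin Q}C_\mfp.
\]
For a collection $\mfc=(\mfc_Q)_Q$ of ideals of $R$, put $M[\mfc]=\bigoplus_Qe\cdot(\mfc_Q\otimes C_Q)\subseteq\Ind(\chi)$.

\begin{lemma}\label{graded}
Suppose that $\mfc'_Q\subseteq\mfc_Q$ for all $Q$, and that $M[\mfc']$ and $M[\mfc]$ are stable under $G_\Sigma$. Then $M[\mfc]/M[\mfc']$ is standard. It is negligible if $\mfc'_\emptyset=\mfc_\emptyset$.
\end{lemma}
\begin{proof}
The subspace $\mathrm F^j=\bigoplus_{\#Q\geq j}C_Q$ is spanned by the functions that are polynomial in at least $j$ of the Steinberg variables. So it is stable, and $\mathrm F^j/\mathrm F^{j+1}=\bigoplus_{\#Q=j}V_Q$. The subspaces $e\cdot(\mfm^{n+1}\otimes\mathrm F^0+\mfm^n\otimes\mathrm F^j)$ thus form a stable filtration of $\Ind(\chi)$, compatible with the direct sum over $Q$. The filtration it induces on $M[\mfc]/M[\mfc']$ has graded pieces
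\[
\bigoplus_{\#Q=j}(\mathrm{gr}^n\mfc_Q/\mathrm{gr}^n\mfc'_Q)\otimes V_Q,\qquad\mathrm{gr}^n\mfc_Q=(\mfc_Q\cap\mfm^n)/(\mfc_Q\cap\mfm^{n+1}).\qedhere
\]
\end{proof}

In particular $\Ind(\chi^0)$ is standard and $\HH(\Ind(\chi^0))=\HH(V)$. On finite $R$-modules, the functor $N\mapsto\Ind(\chi)\otimes_RN$ is exact and takes standard values. Applying corollary \ref{exact} to a presentation of $N$, we get
\begin{equation}\label{basechange}
\HH(\Ind(\chi)\otimes_RN)=\HH(\Ind(\chi))\otimes_RN.
\end{equation}
Taking $N=L$ shows that $\HH(\Ind(\chi))\otimes_RL=\HH(V)$.

\subsection{Lifting the modular symbol to a family}

\begin{definition}
A family through $\phi$ over $R$ consists of characters $\chi$ as above and an $R$-linear map $\Phi:\HH(\Ind(\chi))\to R$ that reduces to $\phi$ modulo $\mfm$. Over a complete noetherian local $L$-algebra $R$ with residue field $L$, a family is a compatible system of families over the rings $R/\mfm^n$. Deformations of $\xi$ over such rings are defined in the same way.
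\end{definition}

The Hida families of \cite[\S6]{HM2} are measure-valued Hecke eigenclasses in cohomology of degree $u$. Pairing them with homology gives families in our sense, over the completed local ring of the weight space at the weight of $\phi$. In general, let $\Lambda$ be the completed symmetric algebra of $\bigoplus_{\mfp\in\Sigma}A^0_\mfp$. It is the completed local ring of the weight space for $\Sigma$, a power series ring in $d_\Sigma=\sum_{\mfp\in\Sigma}[F_\mfp:\Q_p]$ variables.

The next statement is a form of the dimension bound for eigenvarieties of Hida \cite{Hid} and Newton \cite{Han}. We include a proof because we need the class $\Phi$ itself.

\begin{theorem}\label{existence}
There is a quotient $\TT$ of $\Lambda$ of dimension at least $d_\Sigma-r_\C$, and a family through $\phi$ over $\TT$ with $\theta_\mfp(a)=\exp[a]$ for $a\in\mfo_\mfp^\times$. If $F$ is totally real, then $\TT=\Lambda$.
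\end{theorem}
\begin{proof}
Choose a Hecke operator $h$ that acts on $\rho^U$ as a projector onto $L\phi$. On standard modules, the generalized $1$-eigenspace $\HH_i^h$ of $h$ is a functorial direct summand of $\HH_i$.

Let $(\mcR,\mfm)$ be the completed symmetric algebra of $\bigoplus_\mfp A_\mfp$, and put $\theta_\mfp(a)=\exp[a]$ for all $a\in F_\mfp^\times$. Let $M_n=\HH^h(\Ind(\chi\bmod\mfm^n))$. By \eqref{basechange} we have $M_{n+1}/\mfm^nM_{n+1}=M_n$, and $\phi$ identifies $M_1$ with $L$. Lifting $1\in L$ to compatible generators, we get $M_n=\mcR/(\mfr+\mfm^n)$ for an ideal $\mfr$. The projections onto the $M_n$ define a family over $\TT=\mcR/\mfr$.

By \eqref{basechange} there is an exact sequence
\[
\HH_1^h(\Ind(\chi^0))\longrightarrow M_n\otimes_\mcR\mfm/\mfm^n\longrightarrow M_n.
\]
The kernel of the second map is $(\mfr+\mfm^n)/(\mfm\mfr+\mfm^n)$. For large $n$ this is $\mfr/\mfm\mfr$, by the Artin--Rees lemma. Only the constituents $V$ and $V_{\{\mfp\}}$ of $\Ind(\chi^0)$ contribute to the first term. By proposition \ref{control}(b), it has dimension at most $r_\C+\#\Sigma$. Since $\dim\mcR=d_\Sigma+\#\Sigma$, we obtain $\dim\TT\geq d_\Sigma-r_\C$.

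It remains to see that $\Lambda\to\TT$ is surjective. Let $R$ be the quotient of $\TT/\mfm^2\TT$ by the maximal ideal of $\Lambda$. Over $R$ the characters $\theta_\mfp$ are unramified. Proposition \ref{control}(a),(c) and d\'evissage give
\[
\HH(\Ind(\chi))^*=\Hom_{G_\Sigma}(\Ind(\nu\theta)^\sm,\pi_\Sigma)\otimes\rho^U.
\]
The module $\Ind(\nu\theta)^\sm$ is generated over $R[G_\Sigma]$ by the Iwahori-fixed function supported on $\prod_\mfp D$. On this function $U_\mfp$ acts by $\nu_\mfp\theta_\mfp(\varpi_\mfp)$. Since $U_\mfp$ is semisimple on $\pi_\mfp^\mcI$, the nilpotent element $\theta_\mfp(\varpi_\mfp)-1$ kills the space of homomorphisms. Hence it kills $\HH(\Ind(\chi))$, and also the quotient $R$ of this module. So all the $\theta_\mfp$ are trivial over $R$, which means that $R=L$.
\end{proof}

In the rest of this section, $\Phi$ is any family through $\phi$ over a coefficient ring $R$.

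\subsection{Submodules of the big principal series}

For $\mfp\in\Sigma_\St$, choose ideals of $R$ such that
\begin{equation}\label{pair}
J_\mfp\mfb_\mfp\subseteq\mfa_\mfp\subseteq\mfb_\mfp.
\end{equation}
Let $M_\mfp\subseteq\Ind(\chi_\mfp)$ consist of the functions that are congruent modulo $\mfa_\mfp$ to an element of $\mfb_\mfp\otimes\mcP_\mfp$. By \eqref{pair} it is stable under $G_\mfp$, and
\[
M_\mfp=e_\mfp\cdot(\mfb_\mfp\otimes\mcP_\mfp\oplus\mfa_\mfp\otimes C_\mfp).
\]
The pair $(\mfm\mfa_\mfp,\mfm\mfb_\mfp+\mfa_\mfp)$ also satisfies \eqref{pair}. Let $M_\mfp^-$ be the corresponding submodule. For $\mfp\notin\Sigma_\St$, put $\mfa_\mfp=R$, $M_\mfp=\Ind(\chi_\mfp)$ and $M^-_\mfp=\mfm M_\mfp$.

Write $\bar M_\mfp=M_\mfp/M_\mfp^-$ and $\bar\mfa_\mfp=\mfa_\mfp/\mfm\mfa_\mfp$. The module $\bar M_\mfp$ is killed by $\mfm$, and the image of $\mfa_\mfp\Ind(\chi_\mfp)$ in it is $V_\mfp\otimes\bar\mfa_\mfp$. For $\mfp\in\Sigma_\St$, one passes from $M_\mfp$ to $\bar M_\mfp$ by reducing functions modulo $\mfm\mfa_\mfp$ and then discarding the polynomials in $(\mfm\mfb_\mfp+\mfa_\mfp)\otimes\mcP_\mfp$.

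Put $\mfa=\prod_\mfp\mfa_\mfp$. Let $M$ be the image of the multiplication map $\bigten_\mfp M_\mfp\to\Ind(\chi)$. Let $M^-\subseteq M$ be the sum of the images obtained by replacing one factor $M_\mfp$ by $M_\mfp^-$. Then $\bar M=M/M^-$ is killed by $\mfm$, and multiplication induces
\[
\mu:\bigten_{\mfp\in\Sigma}\bar M_\mfp\longrightarrow\bar M.
\]

\begin{proposition}\label{key}
The composite $\HH(M)\to\HH(\Ind(\chi))\xrightarrow{\Phi}R$ takes values in $\mfa$. Its reduction modulo $\mfm\mfa$ factors through a map $\bar\Phi:\HH(\bar M)\to\mfa/\mfm\mfa$. The composite
\[
\HH(V)\otimes\bigotimes_\mfp\bar\mfa_\mfp\longrightarrow\HH\Bigl(\bigten_\mfp\bar M_\mfp\Bigr)\xrightarrow{\ \bar\Phi\circ\mu\ }\mfa/\mfm\mfa
\]
sends $h\otimes\bigotimes_\mfp a_\mfp$ to $\phi(h)\prod_\mfp a_\mfp$.
\end{proposition}
\begin{proof}
We have $M=M[\mfc]$ with $\mfc_Q=\prod_{\mfp\in Q}\mfb_\mfp\prod_{\mfp\notin Q}\mfa_\mfp$, so $\mfc_\emptyset=\mfa$. Similarly $M^-=M[\mfc^-]$, where every $\mfc^-_Q$ contains $\mfc^-_\emptyset=\mfm\mfa$. By lemma \ref{graded} all the modules involved are standard, and the quotients $M/\mfa\Ind(\chi)$ and $M^-/\mfm\mfa\Ind(\chi)$ are negligible. By corollary \ref{exact} and \eqref{basechange}, the maps
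\[
\HH(\Ind(\chi))\otimes_R\mfa\longrightarrow\HH(M),\qquad\HH(\Ind(\chi))\otimes_R\mfm\mfa\longrightarrow\HH(M^-)
\]
are surjective. Composed with $\Phi$, they send $h\otimes a$ to $\Phi(h)a$. Hence $\HH(M)$ maps into $\mfa$ and $\HH(M^-)$ maps into $\mfm\mfa$. By right exactness $\HH(\bar M)$ is the cokernel of $\HH(M^-)\to\HH(M)$, so $\bar\Phi$ exists. The last claim holds because $\Phi$ reduces to $\phi$.
\end{proof}

\subsection{Extensions of the Steinberg representation}

Let $\mfp\in\Sigma_\St$. Let $Z$ and $Y$ be finite-dimensional spaces with a bilinear map $A_\mfp\times Z\to Y$, written as a product. Consider the pairs $(f,n)$, where $n\in\mcP_\mfp\otimes Z$ and $f:W_\mfp\to Y$ is locally analytic, such that
\[
f(aw)=a^{\uk}\bigl(f(w)+[a]\,n(w)\bigr),\qquad a\in F_\mfp^\times.
\]
Let $\mcE(Z,Y)$ be the space of such pairs modulo $(\mcP_\mfp\otimes Y,0)$. A matrix $g$ acts on both entries by right translation followed by multiplication by $(\det g)^{-\uk/2}$. The centre acts trivially on $\mcE(Z,Y)$. We get an exact sequence of representations of $G_\mfp$,
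\begin{equation}\label{ext}
0\longrightarrow V_\mfp\otimes Y\longrightarrow\mcE(Z,Y)\longrightarrow\mcP_\mfp\otimes Z\longrightarrow0,
\end{equation}
with topological section $n\mapsto([m]n,n)$. For $\mfp\notin\Sigma_\St$ we allow only $Z=0$, and put $\mcE(0,Y)=V_\mfp\otimes Y$.

\begin{lemma}\label{kappa}
Let $\ell:Y\to\bar\mfa_\mfp$ and $\ell^0:Z\to\mfb_\mfp$ be linear maps such that $\ell([a]n)=2\log\theta_\mfp(a)\,\ell^0(n)$ in $\bar\mfa_\mfp$, for all $a\in F_\mfp^\times$ and $n\in Z$. Then
\[
\kappa(f,n)=\ell^0(n)+\ell(f)
\]
defines a continuous $G_\mfp$-equivariant map $\mcE(Z,Y)\to\bar M_\mfp$ that extends $1\otimes\ell:V_\mfp\otimes Y\to V_\mfp\otimes\bar\mfa_\mfp$.
\end{lemma}
\begin{proof}
We work modulo $\mfm\mfa_\mfp$, which contains $J_\mfp^2\mfb_\mfp$ and $J_\mfp\mfa_\mfp$. Then
\[
\theta_\mfp(a)^2\bigl(\ell^0(n)+\ell(f)\bigr)=\ell^0(n)+\ell\bigl(f+[a]n\bigr).
\]
So $\kappa(f,n)$ is homogeneous of degree $\chi_\mfp^2$. It is congruent to the polynomial $\ell^0(n)$ modulo $\mfa_\mfp$. The pairs in $(\mcP_\mfp\otimes Y,0)$ map to zero in $\bar M_\mfp$. Finally,
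\[
g\kappa(f,n)-\kappa(g(f,n))=(\theta_\mfp(\det g)^{-1}-1)\,\ell^0(gn)
\]
lies in $\mfa_\mfp\otimes\mcP_\mfp$, and therefore vanishes in $\bar M_\mfp$.
\end{proof}

\subsection{$p$-adic periods}\label{periods}

For $\mfp\in\Sigma_\St$, tensor the sequence \eqref{ext} for $\mcE(L,A_\mfp)$ with the $V_\mfq$, $\mfq\neq\mfp$. This gives a connecting map $\partial_\mfp:\HH_1(V_{\{\mfp\}})\to\HH(V)\otimes A_\mfp$.

\begin{lemma}\label{period}
The map $\ord\circ\,\partial_\mfp$ is an isomorphism. There is a unique $q_\mfp\in A_\mfp$ such that $\partial_\mfp=(\ord\circ\,\partial_\mfp)\otimes q_\mfp$, and $\ord(q_\mfp)=1$.
\end{lemma}
\begin{proof}
The push-out of $\mcE(L,A_\mfp)$ along $\ord$ contains $\mcE^\sm\otimes\mcP_\mfp$. Here $\mcE^\sm$ is the space of locally constant functions satisfying $f(aw)=f(w)+n\ord(a)$ for some $n\in L$, modulo constants. It is an extension of $L$ by $\St$.

This extension does not split. Indeed, a function that is $G_\mfp$-invariant modulo constants is invariant under the perfect group $\mathrm{SL}_2(F_\mfp)$. That group is transitive on $W_\mfp$, so the function is constant. Therefore $\Hom_{G_\mfp}(\mcE^\sm,\St)=0$.

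By proposition \ref{control}(a),(c) and the five lemma, $\HH$ vanishes on the push-out tensored with the $V_\mfq$. So $\ord\circ\,\partial_\mfp$ is surjective. Its source and target are both dual to $\rho^U$, so it is bijective. The existence of $q_\mfp$ now follows from Schur's lemma.
\end{proof}

The annihilator of $q_\mfp$ is the automorphic $\mcL$-invariant of $\pi$ studied in \cite{Sp1,GR,GP}. It does not depend on $\Sigma$, as one sees by mapping a compact induction onto $\bigotimes_{\mfq\neq\mfp}\pi_\mfq$. Suppose that $F$ is totally real and that $\pi$ comes from an elliptic curve $E$. By \cite{GR,Sp2}, the Tate period $q_{E,\mfp}$ satisfies $[q_{E,\mfp}]=\ord(q_{E,\mfp})\,q_\mfp$. Tate's uniformization then gives $A_\mfp/Lq_\mfp=\hat E(F_\mfp)$, and $A_{K,\mfp}/Lq_\mfp=\hat E(K_\mfp)$ if $\mfp$ does not split.

\begin{proposition}\label{lift}
For any choice of $(Z_\mfp,Y_\mfp)$ at the primes of $\Sigma$, the inclusions in \eqref{ext} induce an isomorphism
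\[
\HH(V)\otimes\bigotimes_\mfp Y_\mfp/q_\mfp Z_\mfp\ \xrightarrow{\ \sim\ }\ \HH\Bigl(\bigten_\mfp\mcE(Z_\mfp,Y_\mfp)\Bigr).
\]
Here $q_\mfp Z_\mfp$ means $0$ if $\mfp\notin\Sigma_\St$.
\end{proposition}
\begin{proof}
The sequences \eqref{ext} give an increasing filtration $\mathrm F_j$ of the tensor product $\mcE$, with
\[
\mathrm F_j/\mathrm F_{j-1}=\bigoplus_{\#Q=j}V_Q\otimes\bigotimes_{\mfp\in Q}Z_\mfp\otimes\bigotimes_{\mfp\notin Q}Y_\mfp.
\]
By proposition \ref{control}(b), both $\HH_0$ and $\HH_1$ vanish on $\mcE/\mathrm F_1$, and $\HH_0$ vanishes on $\mathrm F_1/\mathrm F_0$. Hence $\HH(\mcE)$ is the cokernel of $\HH_1(\mathrm F_1/\mathrm F_0)\to\HH(\mathrm F_0)$. Multiplication by an element of $Z_\mfp$ defines a morphism of extensions $\mcE(L,A_\mfp)\to\mcE(Z_\mfp,Y_\mfp)$. By naturality and lemma \ref{period}, the summand indexed by $\mfp$ has image $\HH(V)\otimes q_\mfp Z_\mfp\otimes\bigotimes_{\mfq\neq\mfp}Y_\mfq$.
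\end{proof}

Thus $\phi\otimes1$ induces a map $\HH(\bigten_\mfp\mcE(Z_\mfp,Y_\mfp))\to\bigotimes_\mfp Y_\mfp/q_\mfp Z_\mfp$, which we still call $\phi$. In the situation of \cite{FG1} this is the lift of the modular symbol constructed there. We also get a version of the formula of Greenberg and Stevens \cite{GS} (compare \cite{GR}), with no smoothness assumption on the family.

\begin{corollary}\label{GS}
For every $\mfp\in\Sigma_\St$ we have $\log\theta_\mfp(q_\mfp)\in\mfm J_\mfp$.
\end{corollary}
\begin{proof}
Take $(\mfa_\mfp,\mfb_\mfp)=(J_\mfp,R)$, and take all the ideals at the other primes equal to $R$. Apply lemma \ref{kappa} to $\mcE(L,A_\mfp)$, with $\ell^0(1)=1$ and $\ell=2\log\theta_\mfp$. By propositions \ref{key} and \ref{lift}, the map $\phi\otimes2\log\theta_\mfp:\HH(V)\otimes A_\mfp\to J_\mfp/\mfm J_\mfp$ factors through $\HH(V)\otimes A_\mfp/Lq_\mfp$. Since $\phi\neq0$, the claim follows.
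\end{proof}

\section{Plectic points and $p$-adic $L$-functions}

\subsection{$p$-adic $L$-functions in the weight and anticyclotomic variables}

Let $\Phi$ be a family through $\phi$ and $\Xi$ a deformation of $\xi$, both over $R$. Following \cite[\S5.2]{HM2}, consider the $T_\mfp$-equivariant map
\[
\delta_\mfp(h)(w)=\chi_\mfp(\Nm w)\,h(w^{-1}),\qquad w\in K_\mfp^\times.
\]
After extension by zero, it sends compactly supported locally analytic functions on $T_\mfp$ to $\Ind(\chi_\mfp)$. Then $z_\mfp=\delta_\mfp(\Xi_\mfp z^0_\mfp)$ is a cocycle with values in $\Ind(\chi_\mfp)(\Xi_\mfp)$. In terms of the character $\Psi_\mfp(w)=\chi_\mfp(\Nm w)\,\Xi_\mfp(w)^{-1}$ of $K_\mfp^\times$, the twisted action is
\[
(t*f)(w)=\Psi_\mfp(t)^{-1}f(wt).
\]
If $\mfp$ does not split, then $z_\mfp=\Psi_\mfp$. If $\mfp$ splits, then
\begin{equation}\label{zsplit}
z_\mfp(t)=\tfrac12\Psi_\mfp\cdot d_t(\sg),\qquad\text{where}\quad(d_tf)(x,y)=f(tx,y)-f(x,y).
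\end{equation}
We define
\[
\mcL(\Phi,\Xi)=\Phi\Bigl(\cl\Bigl(\bigcup_{\mfp\in\Sigma}z_\mfp\Bigr)\Bigr)\in R,
\]
and we pass to the limit if $R$ is a complete local ring.

By lemma \ref{fund} this is the cap product $(\Xi\cap\eta)\cap\delta^*\Phi$. In the setting of \cite[\S7.2]{HM2} it is therefore the integral of $\Xi$ against the measure $\mu_\Phi$ defined there, once the Haar measures are normalized in the same way. The \emph{Hida--Rankin $p$-adic $L$-function} is
\[
L_p(\phi,\xi,\mathbf k)=\mcL(\Phi,\xi),
\]
where $\Phi$ is a family over the weight space, such as the one in theorem \ref{existence} or the one in \cite{HM2}.

\subsection{Plectic points}\label{points}

We attach to each $\mfp\in\Sigma$ a representation $\mcE_\mfp$ and a cocycle $c_\mfp$ of $T_\mfp$ with values in $\mcE_\mfp(\xi_\mfp)$. No family is involved.

If $\mfp\notin S$, let $\mcE_\mfp=V_\mfp$. Let $c_\mfp$ be the image of the cocycle $z_\mfp$ formed with $R=L$, $\chi=\chi^0$ and $\Xi=\xi$.

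If $\mfp\in S_0$, let $\mcE_\mfp=\mcE(L,A_{K,\mfp})$ and $c_\mfp=v_\mfp\cdot([w],1)$. This element is fixed by $T_\mfp$, because $[wt]-[w]$ is constant.

If $\mfp\in S_1$, let $\mcE_\mfp=\mcE(A_\mfp,\Sym^2A_\mfp)$, with the product of the symmetric algebra. For $t\in F_\mfp^\times$ and $xy\neq0$ put
\begin{equation}\label{newcocycle}
f_t(x,y)=\tfrac12[t][xy]-\tfrac14\,d_t\bigl(\sg\cdot[x/y]^2\bigr),\qquad c_\mfp(t)=v_\mfp\cdot(f_t,[t]).
\end{equation}

\begin{lemma}
The function $f_t$ extends to a locally analytic function on $W_\mfp$, and $c_\mfp$ is a $1$-cocycle with values in $\mcE_\mfp$.
\end{lemma}
\begin{proof}
We have $d_t([x/y]^2)=2[t][x/y]+[t]^2$. Near $x=0$ both values of $\sg$ are $1$, so $f_t=[t][y]-\frac14[t]^2$. Near $y=0$ both are $-1$, so $f_t=[t][x]+\frac14[t]^2$. This proves the first claim. The relation $f_t(aw)=f_t(w)+[a][t]$ shows that $c_\mfp(t)\in\mcE_\mfp$. Finally $f_t(x,y)+f_{t'}(tx,y)-f_{tt'}(x,y)=\frac12[t][t']$ is constant, which gives the cocycle relation.
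\end{proof}

For $\mfp\in S_1$ we also use the cocycle of \cite{Sp1,BG},
\[
b_\mfp(t)=v_\mfp\cdot d_t[m]\in V_\mfp\otimes A_\mfp,
\]
and its image $\ord(b_\mfp)$ with values in $V_\mfp$. Put
\[
\EE_\mfp=A_{K,\mfp}/Lq_\mfp\quad(\mfp\in S_0),\qquad\EE_\mfp=\Sym^2(A_\mfp/Lq_\mfp)=\Sym^2A_\mfp/q_\mfp A_\mfp\quad(\mfp\in S_1).
\]

\begin{definition}
Let $S_0\subseteq S'\subseteq S$. Let $c^{S'}$ be the cup product of the cocycles $\ord(b_\mfp)$ for $\mfp\in S\setminus S'$ and $c_\mfp$ for the other $\mfp\in\Sigma$. Using proposition \ref{lift}, we define the \textbf{plectic point}
\[
P_\xi^{S'}=\phi\bigl(\cl(c^{S'})\bigr)\in\bigotimes_{\mfp\in S'}\EE_\mfp.
\]
\end{definition}

\begin{remark}\label{compare}
In weight two, the cap product with the cocycle used at a prime $\mfp\notin S'$ amounts to evaluating the modular symbol at a vector of $\pi_\mfp$. For $\mfp\in S\setminus S'$ this is the new vector $\ord(b_\mfp)(\varpi_\mfp)=1_{W_\mfp\setminus D}$. For $\mfp\notin S$ it is $\delta_\mfp(1_H)/\mathrm{vol}(H)$, with $H\subset T_\mfp$ a small compact open subgroup. Thus $P^{S_0}_\xi$ is the point of \cite{FG1,HM2} attached to these vectors, up to the normalization of the fundamental class. The Euler factors in \cite[theorem 7.2]{HM2} come from exchanging $\delta_\mfp(1_H)/\mathrm{vol}(H)$ for a new vector, and we do not make this exchange.
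\end{remark}

\begin{lemma}\label{Linv}
Let $b^{S'}$ be defined like $c^{S'}$, with $b_\mfp$ in place of $\ord(b_\mfp)$. Then
\[
\phi\bigl(\cl(b^{S'})\bigr)=P_\xi^{S'}\otimes\bigotimes_{\mfp\in S\setminus S'}q_\mfp.
\]
\end{lemma}
\begin{proof}
Let $\mfp\in S\setminus S'$. In $\mcE(L,A_\mfp)$, the cocycle $b_\mfp$ is the coboundary of $v_\mfp\cdot([m],1)$. By proposition \ref{lift} and the functoriality of $\cl$, the left-hand side is killed by the projection $A_\mfp\to A_\mfp/Lq_\mfp$. This holds for each $\mfp\in S\setminus S'$, so the left-hand side has the form $P\otimes\bigotimes_\mfp q_\mfp$. Applying $\ord$ at these primes gives $P=P_\xi^{S'}$.
\end{proof}

\subsection{The leading term}

For $\mfp\in S$, let $J'_\mfp\subseteq\mfm$ be the ideal generated by the elements $\Xi_\mfp(t)-1$ with $t\in T_\mfp$. Define ideals $\mfa_\mfp$ and linear maps $\ell_\mfp:\EE_\mfp\to\bar\mfa_\mfp$ by
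\[
\begin{array}{lll}
\mfa_\mfp=J'_\mfp+J_\mfp,&\quad\ell_\mfp([w])=\log\theta_\mfp(\Nm w)-\log\Xi_\mfp(w)&\quad(\mfp\in S_0),\\[3pt]
\mfa_\mfp=J'_\mfp+J_\mfp^2,&\quad\ell_\mfp([a][a'])=\log\theta_\mfp(a)\log\theta_\mfp(a')&\quad(\mfp\in S_1).
\end{array}
\]
The maps $\ell_\mfp$ are well defined on $\EE_\mfp$ by corollary \ref{GS}. Let $\ell_{S'}$ be the product of the $\ell_\mfp$ over $\mfp\in S'$. For $\mfp\in S_1$ we extend $\log\Xi_\mfp$ to a linear map $A_\mfp\to J'_\mfp$. We can now prove the main result.

\begin{theorem}\label{main}
Assume hypothesis \ref{hyp}. Let $R$ be a complete noetherian local $L$-algebra with residue field $L$. Let $\Phi$ be a family through $\phi$ and $\Xi$ a deformation of $\xi$, both over $R$. Then $\mcL(\Phi,\Xi)\in\mfa=\prod_{\mfp\in S}\mfa_\mfp$, and
\[
\mcL(\Phi,\Xi)\equiv\sum_{S_0\subseteq S'\subseteq S}\ell_{S'}(P_\xi^{S'})\prod_{\mfp\in S\setminus S'}\log\Xi_\mfp(q_\mfp)\pmod{\mfm\mfa}.
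\]
\end{theorem}
\begin{proof}
Ideals of $R$ are closed, so we may assume that $R$ is a coefficient ring. Put $\mfb_\mfp=R$ for $\mfp\in S_0$, put $\mfb_\mfp=J'_\mfp+J_\mfp$ for $\mfp\in S_1$, and put $\mfa_\mfp=\mfb_\mfp=R$ for $\mfp\notin S$. Then \eqref{pair} holds. At each prime we find a cocycle $z'_\mfp$ that is cohomologous to $z_\mfp$ and takes values in $M_\mfp$, and we compute its image $\bar z_\mfp$ in $\bar M_\mfp$.

\emph{Primes outside $S$.} Take $z'_\mfp=z_\mfp$. Then $\bar M_\mfp=V_\mfp$ and $\bar z_\mfp=c_\mfp$.

\emph{Primes in $S_0$.} Take $z'_\mfp=z_\mfp=\Psi_\mfp$. We have $\Psi_\mfp\equiv v_\mfp\cdot(1+\ell_\mfp([w]))$ modulo $\mfm\mfa_\mfp$, so $z'_\mfp\in M_\mfp$. For $a\in F_\mfp^\times$ we have $\ell_\mfp([a])=2\log\theta_\mfp(a)$. Hence lemma \ref{kappa}, with $\ell=\ell_\mfp$ and $\ell^0(1)=1$, gives a map $\kappa_\mfp:\mcE_\mfp\to\bar M_\mfp$. It satisfies $\bar z_\mfp=\kappa_\mfp(c_\mfp)$.

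\emph{Primes in $S_1$.} We drop the index $\mfp$ from characters, functions and ideals. Write $\Psi=v\psi$, where $\psi(x,y)=\theta(xy)\,\Xi(x/y)^{-1}$. The function $\frac12\sg\cdot ev$ belongs to $\Ind(\chi_\mfp)$. On the dense set $xy\neq0$, its coboundary is $\frac12\Psi\cdot d_t(\sg\cdot e/\psi)$. Subtract this coboundary from \eqref{zsplit}. We get a cocycle $z'_\mfp$ with
\[
z'_\mfp(t)=\tfrac12\,v\psi\cdot d_t\bigl(\sg\cdot(1-e/\psi)\bigr)\qquad(xy\neq0).
\]
Put $\Delta=\log\theta(x/y)$ and $\Delta'=\log\Xi(x/y)$. By \eqref{msg} we have $e/\psi=\exp(-\sg\cdot\Delta+\Delta')$. The ideal $\mfm\mfa_\mfp$ contains $J^3$ and $\mfm J'$, so modulo this ideal
\[
\sg\cdot(1-e/\psi)\equiv\Delta-\tfrac12\sg\cdot\Delta^2-\sg\cdot\Delta'.
\]
Notice that the term of first order in $\theta$ does not involve $\sg$. Its difference $d_t\Delta=\log\theta(t)$ is constant, and this is the source of the second zero.

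By \eqref{msg} again, $d_t(\sg\cdot\Delta')=\log\Xi(t)-2\,d_t\log\Xi(m)$. Moreover $\psi\equiv1+\log\theta(xy)$ modulo $\mfa_\mfp$. Therefore, modulo $\mfm\mfa_\mfp$,
\begin{align*}
z'_\mfp(t)&\equiv v\cdot\Bigl(\tfrac12\log\theta(t)\bigl(1+\log\theta(xy)\bigr)-\tfrac14d_t(\sg\cdot\Delta^2)+d_t\log\Xi(m)-\tfrac12\log\Xi(t)\Bigr)\\
&\equiv v\cdot\Bigl(\tfrac12\log\theta(t)+\ell_\mfp(f_t)+\log\Xi(d_t[m])-\tfrac12\log\Xi(t)\Bigr).
\end{align*}
By continuity, the last expression is congruent to $z'_\mfp(t)$ on all of $W_\mfp$. Modulo $\mfa_\mfp$ it equals $\frac12\log\theta(t)\,v\in\mfb_\mfp\otimes\mcP_\mfp$. Hence $z'_\mfp$ takes values in $M_\mfp$.

Lemma \ref{kappa} applies with $\ell=\ell_\mfp$ and $\ell^0=\frac12\log\theta$, and gives $\kappa_\mfp:\mcE_\mfp\to\bar M_\mfp$. The term $\frac12\log\Xi(t)\,v$ lies in $\mfa_\mfp\otimes\mcP_\mfp$ and vanishes in $\bar M_\mfp$. We conclude that
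\begin{equation}\label{local}
\bar z_\mfp=\kappa_\mfp(c_\mfp)+(1\otimes\log\Xi_\mfp)(b_\mfp).
\end{equation}

\emph{Conclusion.} The cup product of the $z'_\mfp$ takes values in $M$. In $\Ind(\chi)(\Xi)$ it is cohomologous to the cup product of the $z_\mfp$. By the functoriality of $\cl$ and proposition \ref{key}, we get $\mcL(\Phi,\Xi)\in\mfa$ and
\[
\mcL(\Phi,\Xi)\equiv\bar\Phi\circ\mu\Bigl(\cl\Bigl(\bigcup_\mfp\bar z_\mfp\Bigr)\Bigr)\pmod{\mfm\mfa}.
\]
The modules $\bar M_\mfp$ and $\bar M$ are killed by $\mfm$, so here $\cl$ is the map attached to $\xi$.

Expand the cup product using \eqref{local}. We obtain one term for each $S'$ with $S_0\subseteq S'\subseteq S$. It is the image of $b^{S'}$ under the tensor product of the maps $\kappa_\mfp$ for $\mfp\in S'$, the maps $1\otimes\log\Xi_\mfp$ for $\mfp\in S\setminus S'$, and the identity elsewhere. By proposition \ref{lift}, the class $\cl(b^{S'})$ comes from $\HH(V)\otimes\bigotimes_\mfp Y_\mfp$. On that space $\bar\Phi\circ\mu$ is computed by the last claim of proposition \ref{key}. The contribution of $S'$ is therefore
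\[
\Bigl(\prod_{\mfp\in S'}\ell_\mfp\prod_{\mfp\in S\setminus S'}\log\Xi_\mfp\Bigr)\Bigl(\phi\bigl(\cl(b^{S'})\bigr)\Bigr),
\]
and lemma \ref{Linv} completes the proof.
\end{proof}

For $\mfp\in S_0$, the norm induces a trace map $\Tr:\EE_\mfp\to A_\mfp/Lq_\mfp$. Let $r=\#S_0+2\#S_1$. By corollary \ref{GS}, the product of the maps $\log\theta_\mfp$ defines
\[
\ell:\bigotimes_{\mfp\in S_0}A_\mfp/Lq_\mfp\otimes\bigotimes_{\mfp\in S_1}\Sym^2(A_\mfp/Lq_\mfp)\longrightarrow\mfm^r/\mfm^{r+1}.
\]

\begin{corollary}\label{HR}
For every family $\Phi$ through $\phi$,
\[
\mcL(\Phi,\xi)\in\prod_{\mfp\in S_0}J_\mfp\prod_{\mfp\in S_1}J_\mfp^2\subseteq\mfm^r,\qquad\mcL(\Phi,\xi)\equiv\ell\circ\Tr(P_\xi^S)\pmod{\mfm^{r+1}}.
\]
If $F$ is totally real and $\Phi$ is a family over the weight space $\Lambda$, then $\ell$ is injective.
\end{corollary}
\begin{proof}
For $\Xi=\xi$ all the $J'_\mfp$ vanish, so the first two claims follow from theorem \ref{main}. For $R=\Lambda$ we have $\mfm^r/\mfm^{r+1}=\Sym^r(\bigoplus_\mfp A_\mfp^0)$. The map $\log\theta_\mfp$ identifies $A_\mfp/Lq_\mfp$ with the summand $A_\mfp^0$ of $\mfm/\mfm^2$. Hence $\ell$ is the inclusion of a direct summand.
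\end{proof}

Theorem \ref{introA} is the case where $\pi$ comes from $E$ and $\Sigma$ consists of all the primes above $p$.

Suppose now that $K/F$ is a CM extension. Let $T_\mfp^0$ be the maximal compact subgroup of $T_\mfp$, and let $A^0_{T,\mfp}$ be its $p$-adic completion tensored with $L$. Divide $T(\A^\infty)/T(F)$ by the maximal compact subgroup outside $\Sigma$. The map from $\prod_{\mfp\in\Sigma}T^0_\mfp$ to this quotient has finite kernel and cokernel. So $[\,\cdot\,]$ extends uniquely to a homomorphism from the quotient to $\bigoplus_\mfp A^0_{T,\mfp}$.

Let $R$ be the completed symmetric algebra of $\bigoplus_\mfp(A_\mfp^0\oplus A^0_{T,\mfp})$. Let $\Phi$ be the base change of the family over $\Lambda$, and put $\Xi=\xi\exp[\,\cdot\,]$. Then $\mcL(\Phi,\Xi)$ is the $p$-adic $L$-function in all $2d_\Sigma$ variables.

\begin{corollary}\label{CM}
Assume that $K/F$ is CM and that $S_1=\emptyset$. Then $\mcL(\Phi,\Xi)\equiv\ell_S(P_\xi^S)$ modulo $\mfm^{r+1}$, and $\ell_S:\bigotimes_{\mfp\in S}\EE_\mfp\to\mfm^r/\mfm^{r+1}$ is injective. In particular, $\mcL(\Phi,\Xi)$ vanishes to order exactly $r$ if and only if $P_\xi^S\neq0$.
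\end{corollary}
\begin{proof}
The congruence is theorem \ref{main}. The space $\EE_\mfp$ is identified with the part of $A_{K,\mfp}$ spanned by units. There $\ell_\mfp$ is the isomorphism $[w]\mapsto([\Nm w],-[w])$ onto the summand $A^0_\mfp\oplus A^0_{T,\mfp}$ of $\mfm/\mfm^2$. Injectivity follows as in corollary \ref{HR}.
\end{proof}

\subsection{Genus characters}\label{genus}

We finish with theorem \ref{introC}, whose notation and assumptions we keep. Here $\Sigma=S=S_1=\{p\}$, and $B$ is the definite quaternion algebra of discriminant $N^-$. The group $U$ comes from an Eichler order of level $N^+$ containing the ring of integers of $K$. We take $v^\Sigma=1$, and we take for $\phi$ the modular symbol of a $\Q$-valued newform.

Let $H$ be the field cut out by $\omega_1$ and $\omega_2$. The prime $p$ splits completely in $H$. Fix embeddings $\iota_\mfP,\iota_{\bar\mfP}:H\hookrightarrow\Q_p$ inducing the two primes of $K$ above $p$. Let $\log_E:\hat E(\Q_p)\to L$ be the isomorphism induced by the branch of the logarithm that kills the Tate period.

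We need the following results of Bertolini and Darmon. Let $f_\infty$ be the Hida family through $E$. Let $L_i(k)=L_p(f_\infty,\omega_i,k,k/2)$ be the restriction of the Mazur--Kitagawa $p$-adic $L$-function to the central line. In \cite[\S\S2--3]{BD07} they lift $\phi$ to a measure-valued $U_p$-eigenform on $B$ and attach to it a square-root $L$-function $\mcL_p(f_\infty/K,\xi,k)$. For $p$ split in $K$, this is a sum over the class group, weighted by $\xi$, of integrals of $\langle xy\rangle^{(k-2)/2}$ over $\Z_p^\times\times\Z_p^\times$.
\begin{itemize}
\item[(i)] (\cite[\S5]{BD07}) We have $\mcL_p(f_\infty/K,\xi,k)^2=\gamma(k)L_1(k)L_2(k)$, where $\gamma$ is analytic near $k=2$ and $\gamma(2)\in\Q^\times$.
\item[(ii)] (\cite[theorem 5.4]{BD07}) If $L(E,\omega_i,s)$ has sign $-1$, then
\[
L_i(k)=c_i\log_E(\iota_\mfP P_i)^2\,(k-2)^2+O((k-2)^3),
\]
with $c_i\in\Q^\times$ and $P_i\in(E(H)\otimes\Q)^{\omega_i}$. Moreover, $P_i\neq0$ if and only if $L'(E,\omega_i,1)\neq0$.
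\end{itemize}
Statement (ii) requires $\omega_i(p)=a_p(E)$ and a second prime of multiplicative reduction. Both conditions hold here.

\begin{proof}[Proof of theorem \ref{introC}]
The eigenform of \cite{BD07} defines a family $\Phi$ over $L[[k-2]]$, with $\theta_p(a)=\langle a\rangle^{(k-2)/2}$ for $a\in\Z_p^\times$. Since $u=0$, the class $\eta$ is a sum over the class group. Also $\delta_p(1_{\Z_p^\times})$ is the function $\theta_p(xy)$ supported on $|x|=|y|$. Hence $\mcL(\Phi,\xi)$ equals $\mcL_p(f_\infty/K,\xi,k)$ up to a unit with rational constant term.

By corollary \ref{GS}, we have $\log\theta_p\equiv\frac{k-2}2\log_E$ modulo $(k-2)^2$. Writing $P=P_\xi^{\{p\}}$, corollary \ref{HR} gives
\begin{equation}\label{second}
\mcL(\Phi,\xi)=\tfrac14(\log_E\otimes\log_E)(P)\,(k-2)^2+O((k-2)^3).
\end{equation}

The functions $L(E,\omega_i,s)$ have the same sign, because $N^-$ has an odd number of prime factors. Suppose that this sign is $+1$. Since $\omega_i(p)=a_p(E)$, the twists by $\omega_i$ of the newforms of level $N^+N^-$ in the family have sign $-1$. Then the $L_i$ vanish identically, and $P=0$ by (i) and \eqref{second}.

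Suppose that the sign is $-1$. Comparing the coefficients of $(k-2)^4$ in (i), and using (ii) and \eqref{second}, we obtain
\[
P=c'\cdot\iota_\mfP(P_1)\otimes\iota_\mfP(P_2),\qquad c'^2\in\Q^\times.
\]
So $P\neq0$ exactly when both $L$-functions have a simple zero. In that case the theorem of Gross--Zagier and Kolyvagin shows that $P_1,P_2$ is a basis of $(E(H)\otimes\Q)^\xi$.

Finally, $\iota_{\bar\mfP}=\iota_\mfP\circ\tau$ for some $\tau\in\Gal(H/\Q)$ that is non-trivial on $K$. Thus $\omega_1(\tau)=-\omega_2(\tau)$. Since $\hat E(\Q_p)$ is a line, the determinant in the theorem equals $\pm2\,\iota_\mfP(P_1)\otimes\iota_\mfP(P_2)$.
\end{proof}

For a given $E$ and a given factorization of its conductor, the non-vanishing theorem of \cite{FH} provides infinitely many pairs $(\omega_1,\omega_2)$ for which both zeros are simple. For each of them the Hida--Rankin $p$-adic $L$-function vanishes to order exactly $r=2$.

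\begin{thebibliography}{BD07}
\small
\bibitem[BDJ]{BDJ} D.~Barrera Salazar, M.~Dimitrov and A.~Jorza, \emph{$p$-adic $L$-functions of Hilbert cusp forms and the trivial zero conjecture}, J. Eur. Math. Soc. 24 (2022).
\bibitem[BG]{BG} F.~Bergunde and L.~Gehrmann, \emph{Leading terms of anticyclotomic Stickelberger elements and $p$-adic periods}, Trans. Amer. Math. Soc. 370 (2018).
\bibitem[BD98]{BD98} M.~Bertolini and H.~Darmon, \emph{Heegner points, $p$-adic $L$-functions, and the Cerednik--Drinfeld uniformization}, Invent. Math. 131 (1998).
\bibitem[BD99]{BD99} M.~Bertolini and H.~Darmon, \emph{$p$-adic periods, $p$-adic $L$-functions, and the $p$-adic uniformization of Shimura curves}, Duke Math. J. 98 (1999).
\bibitem[BD07]{BD07} M.~Bertolini and H.~Darmon, \emph{Hida families and rational points on elliptic curves}, Invent. Math. 168 (2007), 371--431.
\bibitem[BD09]{BD09} M.~Bertolini and H.~Darmon, \emph{The rationality of Stark--Heegner points over genus fields of real quadratic fields}, Ann. of Math. 170 (2009), 343--369.
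\bibitem[Dar]{Dar} H.~Darmon, \emph{Integration on $\mathcal H_p\times\mathcal H$ and arithmetic applications}, Ann. of Math. 154 (2001), 589--639.
\bibitem[DF]{DF} H.~Darmon and M.~Fornea, \emph{Mock plectic points}, arXiv:2310.16758.
\bibitem[For]{For} M.~Fornea, \emph{Plectic Heegner classes}, arXiv:2603.28327.
\bibitem[FG1]{FG1} M.~Fornea and L.~Gehrmann, \emph{Plectic Stark--Heegner points}, Adv. Math. 414 (2023).
\bibitem[Fra]{Fra} J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 31 (1998).
\bibitem[FH]{FH} S.~Friedberg and J.~Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. 142 (1995).
\bibitem[GP]{GP} L.~Gehrmann and M.~R.~Pati, \emph{$\mathcal L$-invariants for cohomological representations of $\mathrm{PGL}(2)$ over arbitrary number fields}, arXiv:2109.14949.
\bibitem[GR]{GR} L.~Gehrmann and G.~Rosso, \emph{Big principal series, $p$-adic families and $\mathcal L$-invariants}, Compos. Math. 158 (2022).
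\bibitem[GS]{GS} R.~Greenberg and G.~Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. 111 (1993), 407--447.
\bibitem[Han]{Han} D.~Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, with an appendix by J.~Newton, J. Reine Angew. Math. 730 (2017).
\bibitem[Har]{Har} G.~Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\mathrm{GL}_2$}, Invent. Math. 89 (1987).
\bibitem[HM1]{HM1} V.~Hern\'andez Barrios and S.~Molina Blanco, \emph{Exceptional zero formulas for anticyclotomic $p$-adic $L$-functions}, arXiv:2107.01838.
\bibitem[HM2]{HM2} V.~Hern\'andez Barrios and S.~Molina Blanco, \emph{Plectic points and Hida--Rankin $p$-adic $L$-functions}, arXiv:2202.12573.
\bibitem[Hid]{Hid} H.~Hida, \emph{$p$-adic ordinary Hecke algebras for $\mathrm{GL}(2)$}, Ann. Inst. Fourier 44 (1994).
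\bibitem[KS]{KS} J.~Kohlhaase and B.~Schraen, \emph{Homological vanishing theorems for locally analytic representations}, Math. Ann. 353 (2012).
\bibitem[RS]{RS} V.~Rotger and M.~A.~Seveso, \emph{$\mathcal L$-invariants and Darmon cycles attached to modular forms}, J. Eur. Math. Soc. 14 (2012).
\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Cohomologie des groupes discrets}, in Prospects in Mathematics, Ann. of Math. Studies 70, 1971.
\bibitem[Sev]{Sev} M.~A.~Seveso, \emph{$p$-adic $L$-functions and the rationality of Darmon cycles}, Canad. J. Math. 64 (2012).
\bibitem[Sp1]{Sp1} M.~Spie\ss, \emph{On special zeros of $p$-adic $L$-functions of Hilbert modular forms}, Invent. Math. 196 (2014).
\bibitem[Sp2]{Sp2} M.~Spie\ss, \emph{On $\mathcal L$-invariants associated to Hilbert modular forms}, arXiv:2005.11892.
\bibitem[Tar]{Tar} G.~Tarrach, \emph{$S$-arithmetic (co)homology and $p$-adic automorphic forms}, arXiv:2207.04554.
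\end{thebibliography}

\end{document}
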